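\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[The number of gaps for magnetic wells]
{The number of gaps in the spectra of periodic Schr\"odinger operators with magnetic wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimensions two and three, a periodic Schr\"odinger operator with magnetic wells has at least $c/h$ spectral gaps in every energy interval of order $h$ between the bottom of the wells and the barrier. No further assumption on the field is needed, and the order $1/h$ is optimal. In higher dimensions we obtain $c/\sqrt h$ gaps without further assumptions, and the optimal number $c/h$ under weak ones, for instance if the field is invertible at a single point of a well.
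\end{abstract}
\maketitle

\section{Introduction}
Throughout, $M$ is a connected, noncompact, oriented manifold of dimension $n\ge2$ with $H^1(M,\R)=0$, on which a finitely generated group $\Gamma$ acts properly discontinuously and cocompactly. We fix a $\Gamma$-invariant Riemannian metric $g$ and a real $1$-form $\bA$ whose differential $\bB=d\bA$ is $\Gamma$-invariant. All data are smooth. We study the self-adjoint operator
\[
H^h=(ih\,d+\bA)^*(ih\,d+\bA)
\]
in $L^2(M)$ for small $h>0$. A \emph{gap} is a bounded connected component of $\R\setminus\sigma(H^h)$.

Let $B(x)$ be the skew-symmetric endomorphism of $T_xM$ that represents $\bB_x$. Write its nonzero eigenvalues as $\pm i\mu_j(x)$ with $0<\mu_1\le\dots\le\mu_d$, where $d$ may depend on $x$, and put
\[
b(x)={\Tr}^+B(x)=\sum_j\mu_j(x),\qquad b_0=\min_M b .
\]
Our standing hypothesis is the presence of magnetic wells: for some connected fundamental domain $\cF$ and some $\epsilon_0>0$,
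\begin{equation}\label{e:well}
b\ge b_0+\epsilon_0\quad\text{on }\partial\cF .
\end{equation}
We set $U_\epsilon=\{x\in\cF: b(x)<b_0+\epsilon\}$ and $U=U_{\epsilon_0}$. For $E<b_0+\epsilon_0$ the set $U\cap\{b\le E\}$ is compact.

Helffer and Kordyukov \cite{HK1} proved that the number of gaps in $[0,h(b_0+\epsilon_0)]$ tends to infinity as $h\to0$, provided $b$ is not locally constant on the part of $U$ where the rank of $B$ is locally constant. They removed this proviso in \cite{HK2}. In \cite[Theorem 1.3]{HK3} they obtained $ch^{-1/3}$ gaps in $[h\alpha,h\beta]$ when $b$ takes all values in $[\alpha,\beta]$ on an open set of constant rank. This is the best general bound that we know of. We determine the optimal order in dimensions two and three.

\begin{thm}\label{t:main}
Let $n=2$ or $3$, assume \eqref{e:well}, and let $b_0\le\alpha<\beta\le b_0+\epsilon_0$. There are $c,h_0>0$ such that, for $h\in(0,h_0]$, the interval $[h\alpha,h\beta]$ contains at least $ch^{-1}$ gaps of $H^h$, each of length at least $ch^{1+n/2}$.
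\end{thm}

\begin{thm}\label{t:high}
Let $n\ge2$, assume \eqref{e:well}, and let $b_0\le\alpha<\beta\le b_0+\epsilon_0$. For some $c>0$ and all small $h$, the number of gaps of length at least $ch^{1+n/2}$ in $[h\alpha,h\beta]$ is
\begin{enumerate}
\item[(i)] at least $ch^{-1/2}$, without any further assumption;
\item[(ii)] at least $ch^{-1}$, if $B(x)$ is invertible at one point with $b(x)<\beta$;
\item[(iii)] at least $ch^{-1}$, if $[\alpha,\beta]=[b_0,b_0+\epsilon_0]$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\dim\ker B=1$ wherever $b=b_0$;
\item[(b)] the open set $R=\{x\in U:\dim\ker B(x)=1\}$ is not empty, and the critical set of $b|_R$ has zero $(n-1)$-dimensional Hausdorff measure (for example, $b|_R$ is a Morse function);
\item[(c)] $b$ has a strict local minimum, however degenerate, at a point of $U$ near which the rank of $B$ is constant.
\end{enumerate}
\end{enumerate}
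\end{thm}

A well carries about $h^{-n/2}$ eigenvalues, so for $n\ge3$ one might expect more than $1/h$ gaps. In general this is false.

\begin{thm}\label{t:sharp}
{\rm(i)} For every $n\ge2$ there are a periodic metric and a periodic field on $\R^n$, satisfying \eqref{e:well} and $\dim\ker B\le1$ everywhere, such that $\sigma(H^h)\cap[0,h(b_0+\epsilon_0)]$ lies within $O(h^\infty)$ of $hb_0+h^2\Z$. In particular, for every $N$, only $O(h^{-1})$ gaps in this interval are longer than $h^N$.

{\rm(ii)} For every even $n$ there is an example satisfying \eqref{e:well}, with $B$ invertible somewhere in $U$, in which the number of all gaps in $[0,h(b_0+\epsilon_0)]$ is $O(h^{-1})$.
\end{thm}

One would like to have the bound $c/h$ in every dimension under \eqref{e:well} alone. For $n\ge4$ we have neither proved nor disproved this. In even dimensions, the only fields left open are those with $\bB^{n/2}\equiv0$ on $U$. An undecided example is given at the end of the paper.

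We start from the tunneling estimate of \cite{HK1}, which reduces the problem to finding many well separated points of the spectrum. Wave packets locate the spectrum only up to $O(h^{3/2})$, and this gives Theorem~\ref{t:high}(i). To go further we show that a packet which drifts across the magnetic field has spectral mass $O(h^{1/2})$ in every interval of length $h^2$. Each of $h^{-1/2}$ packets then accounts for $h^{-1/2}$ points of the spectrum. It remains to find a drift. In dimension three, either $b$ is constant along the field lines, and better quasimodes exist, or particles bounce along these lines. If none of them drifted, their turning points would form a closed surface with nonzero magnetic flux, which is impossible since $\bB$ is exact. Exactness cannot be dispensed with: the analogue of Theorem~\ref{t:main} for nontrivial line bundles is false (see Section~\ref{s:sharp}).

Several related results should be mentioned. Ivrii used the magnetic drift to obtain sharp remainders in local Weyl laws; see \cite{Iv} and the references there. For invertible fields satisfying his non-degeneracy conditions, such remainders also bound the size of eigenvalue clusters, and the positivity condition in Theorem~\ref{t:drift} below is a relative of his microhyperbolicity. Quasimodes with error $O(h^{4/3})$ are due to Helffer and Mohamed \cite{HM}. The error $O(h^{3/2})$ was obtained by Charles \cite{Ch} for invertible fields on closed manifolds. Near a non-degenerate minimum of $b$, much more precise descriptions of the spectrum are known \cite{HK4,RV,HKRV,Mo}. The point of Theorem~\ref{t:main} is that nothing is assumed about the critical points of $b$, the zeros of $B$ or the field lines.

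Our commutator argument follows the idea of Mourre \cite{Mou}, and our cut-off operator is the prequantization formula of Kostant and Souriau. The magnetic moment and the bounce action are the classical adiabatic invariants of a charged particle \cite{No}.

\section{Proof of the main theorems}\label{s:main}
We put $P=h^{-1}H^h$ and $\hbar=\sqrt h$. Constants do not depend on $h$, which is always assumed small enough.

\subsection{From separated points to gaps}
We use two published results. The first is the lower bound
\begin{equation}\label{e:HM}
\int_M(b-Ch^{1/4})|u|^2\,dx\le(1+Ch^{1/4})\langle Pu,u\rangle,\qquad u\in C_c^\infty(M),
\end{equation}
from \cite[Theorem 3.1]{HM} and \cite[Section 3.2]{HK1}. The second is the localization theorem of \cite[Section 2]{HK1}. If $\epsilon_1<\epsilon_2<\epsilon_0$ and $P_D$ is the Dirichlet realization of $P$ in $D=\overline{U_{\epsilon_2}}$, then
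\begin{equation}\label{e:loc}
\operatorname{dist}(\lambda,\sigma(P_D))\le Ce^{-c/\sqrt h},\qquad\lambda\in\sigma(P)\cap[0,b_0+\epsilon_1].
\end{equation}
This requires only \eqref{e:well}. Moreover, the diamagnetic inequality bounds $\operatorname{tr}e^{-P_D}$ by the non-magnetic heat trace at time $h$. Hence, for fixed $E$,
\begin{equation}\label{e:Weyl}
\#\{\text{eigenvalues of $P_D$ in }[0,E]\}\le Ch^{-n/2}.
\end{equation}

\begin{lem}\label{l:count}
Let $I\subset[0,b_0+\epsilon_0)$ be a compact interval and $\eta\in\{h,\hbar\}$. If $\sigma(P)\cap I$ contains $c/\eta$ points at mutual distances at least $\eta$, then $I$ contains $c'/\eta$ gaps of $P$ of length at least $c'h^{n/2}$.
\end{lem}

\begin{proof}
By \eqref{e:loc} and \eqref{e:Weyl}, $\sigma(P)\cap I$ is covered by $Ch^{-n/2}$ exponentially short intervals. Each meets at most two of the segments between consecutive given points. So at least half of these segments meet at most $C\eta h^{-n/2}$ short intervals. What remains of such a segment has length at least $\eta/2$ and at most $C'\eta h^{-n/2}$ components. The longest component lies in a gap contained in the segment.
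\end{proof}

We call $E\in\R$ \emph{dispersive} if, for every neighborhood $I$ of $E$, there is $c>0$ such that $\sigma(P)\cap I$ contains $c/h$ points at mutual distances at least $h$. To obtain $c/h$ gaps it suffices to find one dispersive energy in $(\alpha,\beta)$.

\subsection{Local models and quasimodes}
An \emph{adapted chart} is a convex chart with coordinates $x=(z,y)$, where $z=(z',z'')\in\R^d\times\R^d$ and $y\in\R^q$, in which
\[
\bB=\sum_{j=1}^d dz_j'\wedge dz_j''.
\]
By the Darboux theorem, such charts exist wherever the rank of $B$ is locally constant. We write $\partial_*=\partial/\partial z_1''$. A linear symplectic change of $z$ turns any nonzero vector of $\R^{2d}$ into $\partial_*$.

After a change of gauge, $\bA=\sum z_j'\,dz_j''$ in the chart. After conjugation by $(\det g)^{1/4}$, we work with Lebesgue measure and
\begin{equation}\label{e:P}
P=\sum_{i,j}\pi_i\,g^{ij}(x)\,\pi_j+hW(x),\qquad
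\pi=(\hbar D_{z'},\ \hbar D_{z''}-z'/\hbar,\ \hbar D_y).
\end{equation}
Here $D_j=-i\partial_j$, and $W$ is real, smooth and independent of $h$. For a vector field $X$ put $\pi(X)=\sum X^j\pi_j$. Then
\begin{equation}\label{e:comm}
[\pi(X),f]=-i\hbar\,Xf,\qquad[\pi(X),\pi(X')]=i\bB(X,X')-i\hbar\,\pi([X,X']).
\end{equation}

Let $\cD$ be the algebra of finite sums of operators $\hbar^jf(x)\pi_{i_1}\cdots\pi_{i_l}$, with $j,l\ge0$ and $f$ smooth and independent of $h$. For $L\in\cD$, the frozen operator $L_x$ is obtained by dropping the terms with $j>0$ and evaluating the coefficients at $x$. A Fourier transform in $(z'',y)$, followed by an affine change of $z'$, turns $\pi$ into $(D_t,-t,\xi)$ with $t\in\R^d$ and $\xi\in\R^q$. Thus $L_x$ is a direct integral of $h$-independent operators $L_x(\xi)$ in $L^2(\R^d_t)$.

In an orthonormal basis which puts $B(x)$ in normal form, $P_x(\xi)$ is a sum of $d$ harmonic oscillators and a constant. Its eigenvalues are
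\[
\lambda_k(x,\xi)=\Lambda_k(x)+|\xi|_x^2,\qquad\Lambda_k=\sum_j(2k_j+1)\mu_j,\quad k\in\Z_+^d,
\]
where $|\cdot|_x$ is dual to the restriction of $g$ to $\ker B(x)$. We call the level $\Lambda_k$ \emph{regular} at $x$ if its multiplicity is constant near $x$. In that case $\lambda_k$, its eigenprojection and its reduced resolvent are smooth in $(x,\xi)$, the last two as operators on the Schwartz space. The level $\Lambda_0=b$ is always simple, hence regular. If $d=1$, so are all the levels.

\begin{prop}\label{p:packet}
Let $\Omega$ be a neighborhood of $x_0=(0,y_0)$ in an adapted chart. Assume one of the following:
\begin{enumerate}
\item[(a)] $q\ge1$, $\Lambda_k(x_0)$ is simple, and $I\subset(\Lambda_k(x_0),\infty)$ is a compact interval;
\item[(b)] $q=0$, $\Lambda_k$ is regular at $x_0$ with $\partial_*\Lambda_k(x_0)\neq0$, and $I$ is a sufficiently small interval around $\Lambda_k(x_0)$.
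\end{enumerate}
Then for $E\in I$ there is $u\in C_c^\infty(\Omega)$ such that, uniformly in $E$,
\[
\|u\|=1,\qquad\|(P-E)u\|\le C\hbar,\qquad\|\hbar D_zu\|\le C .
\]
Moreover, $\|Lu\|\le C_L\hbar$ for each $L\in\cD$ such that all $L_x(\xi)$ annihilate the eigenspace of $\lambda_k(x,\xi)$.
\end{prop}

\begin{proof}
For a Schwartz function $\varphi$ on $\R^d$ put
\[
\widetilde\varphi(w',w'')=\int e^{iw''\cdot\zeta-|\zeta|^2}\varphi(w'-\zeta)\,d\zeta .
\]
This is a Schwartz function whose norm is a constant multiple of $\|\varphi\|$. The map $\varphi\mapsto\widetilde\varphi$ intertwines $(D_t,-t)$ with $(D_{w'},D_{w''}-w')$.

In case (a), solve $|dS(y)|^2_{(0,y)}=E-\Lambda_k(0,y)$ near $y_0$, with $S=0$ on a hyperplane through $y_0$. This problem is noncharacteristic, uniformly in $E\in I$. Let $\varphi_y$ be a normalized eigenfunction of $P_{(0,y)}(dS(y))$ for the eigenvalue $\lambda_k=E$, smooth in $(y,E)$. With a cut-off $\chi$ equal to $1$ near $x_0$, set
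\[
u=\chi(x)\,e^{iS(y)/\hbar}\,\widetilde{\varphi_y}(z/\hbar).
\]
On such functions $\pi_y$ acts as $dS+O(\hbar)$, and replacing a coefficient $f(z,y)$ by $f(0,y)$ costs $O(\hbar)\|u\|$. So, up to this error, applying $L\in\cD$ amounts to replacing $\varphi_y$ by $L_{(0,y)}(dS)\varphi_y$. All assertions follow after normalization.

In case (b), choose $z_E$ on the $z_1''$-axis with $\Lambda_k(z_E)=E$, and a corresponding normalized eigenfunction $\varphi$. Translations in $z''$ commute with $\pi$, so the same argument applies to $u=\chi(z)\widetilde\varphi((z-z_E)/\hbar)$.
\end{proof}

\begin{prop}\label{p:iso}
Suppose that, near $x_0$, the rank of $B$ is constant and $db$ vanishes on $\ker B$. If $db(x_0)\neq0$, then $b(x_0)$ is dispersive.
\end{prop}

\begin{proof}
In an adapted chart $b$ depends only on $z$, so it can be taken as one of the Darboux coordinates. For $E$ near $b(x_0)$ we thus have adapted charts, differing by translations, in which $b=E+z_1'$. Put $z'=\hbar t$ and $\bar x=(0,z'',y)$. Then $\pi=(D_t,-t,0)+\hbar(0,D_{z''},D_y)$, and Taylor's formula gives
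\[
P=P_{\bar x}(0)+\hbar P_1+O(h)
\]
on amplitudes which are Schwartz in $t$ and smooth in $(z'',y)$. Every term of $P_1$ has degree $1$ or $3$ in $(t,D_t)$, so $P_1$ reverses parity in $t$.

The lowest eigenvalue of $P_{\bar x}(0)$ is $E$ for all $\bar x$. It is simple, with an even eigenfunction $\varphi_{\bar x}$. Let $a_0=\chi(z'',y)\varphi_{\bar x}(t)$ with a cut-off $\chi$. Since $P_1a_0$ is odd in $t$, the amplitude $a_1=-(P_{\bar x}(0)-E)^{-1}P_1a_0$ is well defined. Multiplying $a_0+\hbar a_1$ by a fixed cut-off in $z'$, we obtain $u\ne0$ with $\|(P-E)u\|\le Ch\|u\|$, uniformly in $E$. So $\sigma(P)$ is $Ch$-dense near $b(x_0)$.
\end{proof}

\subsection{A drift criterion}
The following theorem is the analytic core of the paper. It is proved in Section~\ref{s:drift}.

\begin{thm}\label{t:drift}
Consider an adapted chart with $d\ge1$ containing $\{0\}\times Y$, where $Y\subset\R^q$ is a closed ball (a point without boundary if $q=0$). Let $E_0$ satisfy $b>E_0$ on $\{0\}\times\partial Y$, and put
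\[
\mathcal S_k=\{(x,\xi):x\in\{0\}\times Y,\ \lambda_k(x,\xi)=E_0\}.
\]
Say that $k$ \emph{drifts} if $\Lambda_k$ is regular and $\partial_*\lambda_k>0$ at every point of $\mathcal S_k$. Then $E_0$ is dispersive in each of the following cases:
\begin{enumerate}
\item[(A)] every $k$ drifts, and some $\mathcal S_k$ is not empty;
\item[(B)] $n=3$, and some $k$ with $\mathcal S_k\neq\emptyset$ drifts.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:high}(i), (ii) and of Theorem~\ref{t:main} for $n=2$]
Suppose that $B(x_1)$ is invertible and $b(x_1)<\beta$. Let $M_1$ be the component of $\{\det B\ne0\}$ containing $x_1$. We claim that some $\Lambda_k$ is non-constant on $M_1$ and takes a value in $(\alpha,\beta)$.

If $\beta':=\sup_{M_1}b\ge\beta$, take $k=0$. Otherwise $M_1\neq M$, so $M_1$ has a boundary point and $\inf_{M_1}\mu_1=0$. At a point where $2\mu_1<\beta-\max(\alpha,\beta')$, one of the levels $b+2j\mu_1$ lies in $(\max(\alpha,\beta'),\beta)$. This level is not constant, because its infimum is at most $\beta'$. The claim follows.

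Since $M_1$ is connected, there is a point $x_2$ with $\Lambda_k(x_2)\in(\alpha,\beta)$ in no neighborhood of which $\Lambda_k$ is constant. Consider the finitely many levels which coincide with $\Lambda_k$ at $x_2$. Near $x_2$ their power sums are smooth, by the Riesz formula, and all of them are regular on a dense open set. If their differentials vanished on that set, the power sums would be constant near $x_2$, and so would the levels. Hence at some point a regular level has a value in $(\alpha,\beta)$ and a nonzero differential. Theorem~\ref{t:drift}(A), with $q=0$, shows that this value is dispersive. This proves (ii). For $n=2$, any point with $0<b<\beta$ can serve as $x_1$.

For (i) we may now assume that $B$ is nowhere invertible on $\{b<\beta\}$. Choose $x_0$ at which the rank is maximal on this open set. Around $x_0$ there is an adapted chart with $q\ge1$. By Proposition~\ref{p:packet}(a) with $k=0$, $\sigma(P)$ is $C\hbar$-dense in a subinterval of $(\alpha,\beta)$. Now apply Lemma~\ref{l:count} with $\eta=\hbar$.
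\end{proof}

For $q\ge1$, a first source of drift is the Lipschitz function
\[
m(z)=\min_{y\in Y}b(z,y).
\]
By Rademacher's theorem, it has a nonzero differential somewhere in each open set on which it is not locally constant.

\begin{lem}\label{l:min}
Suppose that $m$ is differentiable at $z_0$ and $dm(z_0)\neq0$. Let $E_0=m(z_0)$ or, if $n=3$, $E_0=(2k+1)m(z_0)$ with any $k\in\Z_+$. If $b>E_0$ on $\{z_0\}\times\partial Y$, then $E_0$ is dispersive.
\end{lem}

\begin{proof}
We may assume that $z_0=0$ and $\partial_*m(0)>0$. If $y$ minimizes $b(0,\cdot)$, then $b(\cdot,y)-m$ is nonnegative and vanishes at $0$. Hence $\partial_*b(0,y)=\partial_*m(0)>0$. The set $\mathcal S_k$, with $k=0$ in the first case, consists of these minimizers with $\xi=0$. So $k$ drifts. In the first case all the other sets $\mathcal S_{k'}$ are empty and (A) applies. In the second case (B) applies.
\end{proof}

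\begin{proof}[Proof of Theorem~\ref{t:high}(iii)(c)]
Center an adapted chart at the minimum. We have $d\ge1$, since otherwise $b$ would vanish identically nearby. Take $Y$ small. For small $z\ne0$ we have $m(z)>m(0)$ and $b>m(z)$ on $\{z\}\times\partial Y$. Lemma~\ref{l:min} gives a dispersive energy in $(b_0,b_0+\epsilon_0)$.
\end{proof}

\subsection{Motion along the field lines}
Let $n=2d+1$. Define the vector field $Z$ by $\iota_Z\,dx=\bB^d$, where $dx$ is the Riemannian volume form. It is smooth and divergence free. It spans $\ker B$ on $R$ and vanishes on $U\setminus R$. On $R$ put $e=Z/|Z|$.

A \emph{chord of level $E<b_0+\epsilon_0$} is a compact arc of an orbit of $Z$ in $R$ such that $b<E$ in its interior, while $b=E$ and $Zb\ne0$ at both ends.

\begin{lem}\label{l:chord}
If $x_1\in R$ and $Zb(x_1)\neq0$, there are chords with levels arbitrarily close to $E_1=b(x_1)$.
\end{lem}

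\begin{proof}
Reversing time if necessary, take a small disc in $\{b=E_1\}$ around $x_1$ on which $Zb<0$. Suppose that no forward orbit from this disc returned to $\{b=E_1\}$. Then the flow would embed the product of the disc with $(0,\infty)$ into $U\cap\{b<E_1\}$. The image would have infinite volume, which is impossible. So some orbit returns. Restrict $b$ to this orbit up to its first return, and take a regular value $E<E_1$ close to $E_1$. The closure of any component of $\{b<E\}$ on this arc is a chord.
\end{proof}

A chord lies in an adapted chart, on the line $z=0$, with $y$ the arc length along the orbits. Indeed, it suffices to transport Darboux coordinates from a transversal by the flow of $e$, since $\iota_e\bB=0$ and $\mathcal L_e\bB=0$. For $(z,E)$ near the given values there is a nearby chord $[y_-,y_+]$, and we put
\[
J(z,E)=\int_{y_-}^{y_+}\sqrt{E-b}\,dy,\qquad T(z,E)=\int_{y_-}^{y_+}\frac{dy}{\sqrt{E-b}} .
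\]
The zeros $y_\pm$ of $E-b$ are simple. Therefore $J$ and $T$ are smooth, and
\[
T=2\partial_EJ,\qquad\partial_zJ=-\frac12\int_{y_-}^{y_+}\frac{\partial_zb}{\sqrt{E-b}}\,dy .
\]

\begin{lem}\label{l:J}
Suppose that $\partial_zJ\neq0$ at a chord of level $E_0$. If $n=3$, or if $b+2\mu_1>E_0$ on the chord, then $E_0$ is dispersive.
\end{lem}

\begin{proof}
We may assume that $\gamma:=-2\partial_*J/T>0$ at the chord. Put $V(y)=E_0-b(0,y)$ and
\[
a(y)=\frac1{2\sqrt{V(y)}}\int_{y_-}^y\frac{\partial_*b(0,s)-\gamma}{\sqrt{V(s)}}\,ds .
\]
The substitution $s=y_-+\tau(y-y_-)$ shows that $a$ is smooth up to $y_-$. The integral over the whole chord vanishes, so in the same way $a$ is smooth up to $y_+$. On the chord,
\[
2Va'+V'a=\partial_*b-\gamma .
\]
Extend $a$ smoothly to a neighborhood of a slightly larger interval $Y$, on which $V<0$ outside the chord. Define a new adapted chart $(z,\tilde y)$ near $\{0\}\times Y$ by $y=\tilde y+z_1''a(\tilde y)$. In this chart
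\[
\lambda_0=b\bigl(z,\tilde y+z_1''a(\tilde y)\bigr)+\frac{\xi^2}{(1+z_1''a'(\tilde y))^2}.
\]
On $\mathcal S_0$ we have $z=0$ and $\xi^2=V$, so
\[
\partial_*\lambda_0=\partial_*b-aV'-2a'V=\gamma>0 .
\]
If $n=3$, apply Theorem~\ref{t:drift}(B). In the other case $\mathcal S_k=\emptyset$ for $k\neq0$, and (A) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $n=3$ and of Theorem~\ref{t:high}(iii)(a)]
In the second case, decrease $\beta>b_0$ so that $U\cap\{b\le\beta\}$ is contained in $R$ and $b+2\mu_1>\beta$ on it. In both cases the set $U'=U\cap\{\alpha<b<\beta\}$ lies in $R$, and $db\ne0$ somewhere on it. Suppose that $(\alpha,\beta)$ contains no dispersive energy.

By Proposition~\ref{p:iso}, $Zb$ does not vanish identically on $U'$. By Lemma~\ref{l:chord} there is a chord of some level $E\in(\alpha,\beta)$. By Lemma~\ref{l:J}, $\partial_zJ=0$ at all chords with levels in $(\alpha,\beta)$, and hence also $\partial_zT=0$. The initial points of the chords of level $E$ form an open subset of the hypersurface $\{b=E,\ Zb<0\}$. Let $\Sigma$ be a component of this subset. On $\Sigma$ the functions $J$ and $T$ have constant values $J_0,T_0>0$.

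Assume first that the chords issuing from $\Sigma$ stay in a compact subset of $R$. We show that $\Sigma$ is compact. The chord starting at $x_j\in\Sigma$ is traced out for $0\le\tau\le T_0$ by the solution of
\[
\dot x=v\,e(x),\qquad\dot v=-\tfrac12(eb)(x),\qquad x(0)=x_j,\quad v(0)=0 .
\]
This solution satisfies
\[
v^2=E-b(x),\qquad v\ge0,\qquad v(T_0)=0,\qquad\int_0^{T_0}v^2\,d\tau=J_0 .
\]
If $x_j\to x_\infty$, these solutions converge to a solution with the same properties. It is not an equilibrium, because $J_0>0$. Hence $\dot v\neq0$ at every zero of $v$. Since $v\ge0$, there are no zeros in $(0,T_0)$, and the limit traces out a chord. Thus $x_\infty\in\Sigma$.

So $\Sigma$ is a compact manifold without boundary, transversal to $Z$. The exact form $\bB^d=d(\bA\wedge\bB^{d-1})$ is then a volume form on $\Sigma$, which contradicts Stokes' theorem.

The only remaining possibility is that $n=3$ and the chords from $\Sigma$ approach a zero of $B$. The minimum $m$ of $b$ along the chord is then a positive, locally Lipschitz function on the connected manifold $\Sigma$, with infimum $0$. For large $k$, the function $(2k+1)m$ takes all values in $(\alpha,E)$. So it takes one of them at a point where $m$ has a nonzero differential. By Lemma~\ref{l:min} this value is dispersive, again a contradiction.
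\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:high}(iii)(b)]
If $Zb\equiv0$ on $R$, apply Proposition~\ref{p:iso} at a non-critical point of $b|_R$. Otherwise there is a chord. Take an adapted chart along it, with $Y$ slightly larger than the chord. If $m$ were constant near $0$, every nearby line $z=\mathrm{const}$ would contain a local minimum of $b$. The critical set would then project onto an open subset of $\R^{n-1}$, contrary to the hypothesis. So Lemma~\ref{l:min} applies.
\end{proof}

\section{Non-concentration of the spectrum}\label{s:drift}
We now prove Theorem~\ref{t:drift}, working in its chart and under its hypotheses. In case (B), $k$ denotes the drifting index.

\subsection{A priori estimates}
For a compact subset $K$ of the chart put
\[
\|v\|_{r,K}^2=\sum_{l\le r}\sum_{i_1,\dots,i_l}\|\pi_{i_1}\cdots\pi_{i_l}v\|^2_{L^2(K)}.
\]
We omit $K$ when integrating over the whole space. We write $v=\mathcal O(\eta)$ if $\|v\|_{r,K}\le C_{r,K}\,\eta$ for all $r$ and $K$. If $K$ lies in the interior of $K'$ and $f$ ranges over a bounded set of smooth functions, then
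\begin{equation}\label{e:ell}
\|v\|_{r+2,K}\le C\bigl(\|(P+f)v\|_{r,K'}+\|v\|_{0,K'}\bigr).
\end{equation}
Indeed, on a ball of radius $\hbar$, choose the gauge so that $\bA$ vanishes at the center and dilate to the unit ball. Then $P$ becomes uniformly elliptic with uniformly smooth coefficients. Summing the usual interior estimates over a cover of bounded multiplicity gives \eqref{e:ell}. The same argument applies to $P_x$ on $\R^n$. Hence $\|v\|_2\le C(\|P_x(\xi)v\|+\|v\|)$ in each fiber, uniformly in $\xi$, where $\pi=(D_t,-t,\xi)$ in the norm.

For a real function $\theta$ we have the localization identity
\[
\langle(P-\lambda)\theta\psi,\theta\psi\rangle=\operatorname{Re}\langle\theta(P-\lambda)\psi,\theta\psi\rangle+h\bigl\||d\theta|\psi\bigr\|^2 .
\]
If $\lambda$ is bounded and $b\ge\lambda+\delta$ on $\supp\theta$ for a fixed $\delta>0$, this identity and \eqref{e:HM} give
\begin{equation}\label{e:forb}
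\langle P\theta\psi,\theta\psi\rangle+\|\theta\psi\|^2\le C\Bigl(\|\theta(P-\lambda)\psi\|^2+h\bigl\||d\theta|\psi\bigr\|^2\Bigr).
\end{equation}

\subsection{Localization near a leaf}
An ordinary cut-off commutes with $P$ only up to $O(\hbar)$, while we need $O(h)$. Let $\mathcal H_\lambda$ be the spectral subspace of $P$ for $[\lambda-h,\lambda+h]$. Fix a point $x_0=(0,y_0)$, $y_0\in Y$, with $b(x_0)\le E_0$ in case (A) and $\Lambda_k(x_0)\le E_0$ in case (B).

\begin{lem}\label{l:cut}
Let $\Omega_0$ be a neighborhood of $\{0\}\times Y$. There are $\delta>0$, a compact set $K\subset\Omega_0$ and a neighborhood $\Omega$ of $x_0$ with the following property. If $|\lambda-E_0|\le\delta$ and $\psi\in\mathcal H_\lambda$ has norm $1$, there is a smooth $\phi$ supported in $K$ such that, uniformly in $\lambda$ and $\psi$,
\begin{equation}\label{e:phi}
\phi=\psi\ \text{on }\Omega,\qquad\phi=\mathcal O(1),\qquad(P-\lambda)\phi=\mathcal O(h).
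\end{equation}
\end{lem}

\begin{proof}
The spectral theorem and \eqref{e:ell} give $\psi=\mathcal O(1)$ and $(P-\lambda)\psi=\mathcal O(h)$. For small $\delta$, choose $\kappa(y)$ supported in the interior of $Y$ and equal to $1$ near $\{y\in Y:b(0,y)\le E_0+3\delta\}$. If $q=0$, put $\kappa=1$. Choose a cut-off $\chi(z)$ equal to $1$ near $0$, such that $K=\supp\chi\times Y\subset\Omega_0$ and $b>E_0+2\delta$ on $K_1=\supp\chi\times\supp d\kappa$.

Let $X$ be the vector field in the variables $z$ with $\bB(\cdot,X)=d\chi$, and put
\[
\widehat\chi=\chi+\hbar\,\pi(X).
\]
By \eqref{e:comm}, $[\pi_j,\widehat\chi]=-ih\,\pi(\partial_jX)$ and $[f,\widehat\chi]=ih\,Xf$. Hence $[P,\widehat\chi]\in h\cD$. For $\phi=\kappa\widehat\chi\psi$ the first two properties are clear, and
\[
(P-\lambda)\phi=\kappa\widehat\chi(P-\lambda)\psi+\kappa[P,\widehat\chi]\psi+[P,\kappa]\widehat\chi\psi .
\]
The first two terms are $\mathcal O(h)$. The operator $[P,\kappa]\widehat\chi$ belongs to $\hbar\cD$ and has coefficients supported in $K_1$. Take a cut-off $\theta$ equal to $1$ near $K_1$, with $b\ge E_0+2\delta$ on its support. Then $\|\theta\psi\|\le C\hbar$ by \eqref{e:forb}, and $(P-\lambda)\theta\psi=\mathcal O(\hbar)$. So $\theta\psi=\mathcal O(\hbar)$ by \eqref{e:ell}, and the third term is $\mathcal O(h)$ as well.
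\end{proof}

\subsection{Separation of a Landau level}
In case (A) put $N=0$ and $\Theta=1$. In case (B) we must remove the levels about which nothing is assumed.

\begin{lem}\label{l:select}
In case (B) there are $N,\Theta\in\cD$, with $N$ of order two, such that:
\begin{enumerate}
\item[(a)] $N_x(\xi)=j-k$ on the eigenspace of $\lambda_j$, and $(\Theta^*)_x(\xi)=1$ on the eigenspace of $\lambda_k$;
\item[(b)] $[P,\Theta]\in h\cD$;
\item[(c)] $N\Theta\phi=\mathcal O(\hbar)$ for the functions $\phi$ of Lemma~\ref{l:cut}.
\end{enumerate}
\end{lem}

\begin{proof}
We write $\equiv$ for equality modulo $\hbar\cD$. Complete the unit field $e$ spanning $\ker B$ to an orthogonal frame $e_1,e_2,e$ with $|e_1|=|e_2|$ and $\bB(e_1,e_2)=1$. Put
\[
w=(e_1+ie_2)/\sqrt2,\qquad a_-=\pi(w),\qquad a_+=\pi(\bar w),\qquad\nu=a_+a_- .
\]
By \eqref{e:comm}, $[a_-,a_+]\equiv1$, while functions and $\pi(e)$ are central modulo $\hbar\cD$. Furthermore,
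\[
P=b(2\nu+1)+\pi(e)^2+\hbar L,\qquad L\in\cD .
\]
Every element of $\cD$ is congruent to a sum of monomials $F=f\pi(e)^la_+^ra_-^s$, and
\[
[\nu,F]\equiv(r-s)F,\qquad[P,F]\equiv2b(r-s)F .
\]
Call an element \emph{oscillating} if it is congruent to a sum of monomials with $r\neq s$. Since $b>0$, such an element is congruent to a commutator with $P$. Its products with $\nu$ and with $\pi(e)$ are again oscillating.

We claim that $\hbar^{-1}[P,\nu]$ is oscillating. This is clear for the contributions of $[L,\nu]$ and $\hbar^{-1}[b,\nu]$. For the remaining one, write $[e,w]=c_1w+c_2\bar w+c_3e$. By \eqref{e:comm},
\[
i\hbar^{-1}[\pi(e),\nu]\equiv(c_1+\bar c_1)\nu+c_2a_+^2+\bar c_2a_-^2+\pi(e)(c_3a_++\bar c_3a_-).
\]
Since $\mathcal L_e\bB=0$ and $\bB(w,\bar w)$ is a nonzero constant, $c_1+\bar c_1=0$. This proves the claim. Hence there is $\nu_1\in\cD$ such that $\widehat\nu=\nu+\hbar\nu_1$ satisfies $[P,\widehat\nu]\in h\cD$.

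Shrinking the chart, choose an integer $\ell>k$ with $2\ell b\ge E_0+2$ on it, and put
\[
N=\nu-k,\qquad\Theta=\prod_{0\le j<\ell,\ j\neq k}\frac{\widehat\nu-j}{k-j}.
\]
Properties (a) and (b) are immediate. Next, $N\Theta$ is congruent to a constant multiple of $\prod_{0\le j<\ell}(\nu-j)\equiv a_+^\ell a_-^\ell$. Also $(P+2\ell b-\lambda)a_-^\ell\equiv a_-^\ell(P-\lambda)$, so
\[
(P+2\ell b-\lambda)a_-^\ell\phi=\mathcal O(\hbar).
\]
For $\delta\le1$ we have $P+2\ell b-\lambda\ge1$, whence $\|a_-^\ell\phi\|\le C\hbar$. By \eqref{e:ell}, $a_-^\ell\phi=\mathcal O(\hbar)$, and (c) follows.
\end{proof}

\subsection{The positive commutator}
The derivative $\partial_*$ commutes with every $\pi_j$. Therefore
\[
Q:=[\partial_*,P]=\sum_{i,j}\pi_i(\partial_*g^{ij})\pi_j+h\,\partial_*W
\]
is a symmetric element of $\cD$, and $Q_x(\xi)=\partial_*\bigl(P_x(\xi)\bigr)$.

\begin{lem}\label{l:Mourre}
There are a neighborhood $\Omega_0$ of $\{0\}\times Y$ and $\delta,c,C>0$ such that, for $|\lambda-E_0|\le\delta$ and $v\in C_c^\infty(\Omega_0)$,
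\begin{equation}\label{e:Mourre}
\langle Qv,v\rangle+C\|(P-\lambda)v\|^2+C\|Nv\|^2\ge c\|v\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
Fix $x\in\{0\}\times Y$. We first prove \eqref{e:Mourre} with $\lambda=E_0$ for the fiber operators at a given $\xi$. Write $v=v_0+v_1$, where $v_0$ is the orthogonal projection of $v$ on the common kernel of $P_x(\xi)-E_0$ and $N_x(\xi)$. These two operators are diagonal in the same basis, and $P_x(\xi)$ has discrete spectrum. Hence
\[
\|v_1\|_2\le C\bigl(\|(P_x(\xi)-E_0)v\|+\|N_x(\xi)v\|\bigr),\qquad\|v_0\|_2\le C\|v_0\| .
\]
If the common kernel is not zero, it is the eigenspace of a drifting index $j$. The Feynman--Hellmann formula then gives
\[
\langle Q_x(\xi)v_0,v_0\rangle=\partial_*\lambda_j(x,\xi)\|v_0\|^2,\qquad\partial_*\lambda_j(x,\xi)>0 .
\]
The inequality follows by applying the Cauchy--Schwarz inequality to the terms containing $v_1$.

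With $c$ halved, it persists for nearby $\xi$. For large $|\xi|$ it holds uniformly, because $P_x(\xi)-E_0\ge1$ and so $\|v\|_2\le C\|(P_x(\xi)-E_0)v\|$. By compactness it holds for all $\xi$ with the same constants. Thus it holds for the frozen operators in $L^2(\R^n)$.

All three operators have order at most two. Hence \eqref{e:Mourre} holds for the operators themselves if $v$ is supported in a small fixed neighborhood of $x$ and $|\lambda-E_0|$ is small. Cover $\{0\}\times Y$ by finitely many such neighborhoods, and take a subordinate partition $\sum\chi_i^2=1$ near $\{0\}\times Y$. Apply the inequality to each $\chi_iv$ and sum. The commutators with $\chi_i$ contribute $O(\hbar)\|v\|_2^2$, which is absorbed.
\end{proof}

\subsection{Proof of Theorem~\ref{t:drift}}
Take $\Omega_0$ from Lemma~\ref{l:Mourre}, $\Omega$ from Lemma~\ref{l:cut}, and $\delta$ small enough for both. Let $|\lambda-E_0|\le\delta$, let $\psi\in\mathcal H_\lambda$ have norm $1$, and put $\Phi=\Theta\phi$. In both cases $\Phi$ is supported in a fixed compact subset of $\Omega_0$, and
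\begin{equation}\label{e:Phi}
\Phi=\mathcal O(1),\qquad(P-\lambda)\Phi=\mathcal O(h),\qquad N\Phi=\mathcal O(\hbar).
\end{equation}

Consider the self-adjoint operator $G=-i\hbar\partial_*$ in $L^2(\R^n)$. The operator $e^{i\tau G}$ is the translation by $\tau\hbar$ in $z_1''$, and it commutes with $\pi$. For bounded $\tau$ and $L\in\cD$, Taylor expansion of the coefficients gives
\begin{equation}\label{e:shift}
\|[e^{i\tau G},L]\Phi\|\le C\hbar,\qquad
\|[e^{i\tau G},P]\Phi-\tau\hbar\,e^{i\tau G}Q\Phi\|\le C\tau^2h .
\end{equation}

Fix a real Schwartz function $\rho$, with compactly supported Fourier transform, such that $\rho\ge1$ on $[0,1]$. Write $\rho(s)^2=\int\omega(\tau)e^{i\tau s}d\tau$ with $\omega\in C_c^\infty(\R)$. The function
\[
F(s)=\int_0^s\rho^2=\int\omega(\tau)\frac{e^{i\tau s}-1}{i\tau}\,d\tau
\]
is real and bounded. For $j\in\Z$ put $\rho_j=\rho(G-j)$ and $F_j=F(G-j)$. These operators enlarge supports only by $O(\hbar)$. By \eqref{e:shift}, uniformly in $j$,
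\[
\|i[F_j,P]\Phi-\hbar\rho_j^2Q\Phi\|\le Ch,\qquad\|[\rho_j,L]\Phi\|\le C\hbar .
\]
On the other hand,
\[
|\langle[F_j,P]\Phi,\Phi\rangle|\le2\|F\|_\infty\|(P-\lambda)\Phi\|\,\|\Phi\|\le Ch .
\]
Together with \eqref{e:Phi}, these estimates show that $v=\rho_j\Phi\in C_c^\infty(\Omega_0)$ satisfies
\[
|\langle Qv,v\rangle|+\|(P-\lambda)v\|+\|Nv\|\le C\hbar .
\]
Lemma~\ref{l:Mourre} gives $\|v\|^2\le C\hbar$. Hence the projections $\Pi_j=\mathbf 1_{[j,j+1)}(G)$ satisfy
\begin{equation}\label{e:strip}
\|\Pi_j\Phi\|\le C\hbar^{1/2},\qquad j\in\Z .
\end{equation}

Now apply Proposition~\ref{p:packet} at $x_0$. We use the index $k$ in case (B). In case (A) we use the index $0$ if $q\ge1$, and a level equal to $E_0$ at $x_0$ if $q=0$. We obtain a compact interval $I\subset(E_0-\delta,E_0+\delta)$ of positive length and packets $u\in C_c^\infty(\Omega)$ for all $E\in I$. They satisfy $\|Gu\|\le C$ and $\|(\Theta^*-1)u\|\le C\hbar$. Consequently
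\[
\langle\psi,u\rangle=\langle\phi,u\rangle=\langle\Phi,u\rangle+O(\hbar),
\]
and by \eqref{e:strip} and the Cauchy--Schwarz inequality,
\[
|\langle\Phi,u\rangle|\le C\hbar^{1/2}\sum_j\|\Pi_ju\|\le C'\hbar^{1/2}(\|u\|+\|Gu\|).
\]
Taking the supremum over $\psi$, we arrive at the non-concentration estimate
\begin{equation}\label{e:nonconc}
\|\mathbf 1_{[\lambda-h,\lambda+h]}(P)u\|^2\le C\hbar,\qquad|\lambda-E_0|\le\delta .
\end{equation}

Since $\|(P-E)u\|\le C_1\hbar$, the spectral measure of $u$ gives mass at least $3/4$ to $I_E=[E-2C_1\hbar,E+2C_1\hbar]$. Take a maximal subset of $\sigma(P)\cap I_E$ with mutual distances at least $h$. The intervals of radius $h$ around its points cover $\sigma(P)\cap I_E$, so by \eqref{e:nonconc} it has at least $c/\hbar$ elements. Let $E$ run through an arithmetic progression in $I$ with step $5C_1\hbar$. This yields $c'/h$ points of $\sigma(P)$ in $(E_0-\delta,E_0+\delta)$ at mutual distances at least $h$. As $\delta$ can be arbitrarily small, $E_0$ is dispersive. \qed

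\section{Optimality of the lower bound}\label{s:sharp}
Here we prove Theorem~\ref{t:sharp}.

\subsection{A well with equally spaced eigenvalues}
On the disc $t<\pi/2$, with polar coordinates $(t,\vartheta)$, put $\varrho=\tan t$ and
\[
g=dt^2+\varrho^2d\vartheta^2,\qquad\bA=a\,d\vartheta,\qquad a=\frac{\varrho^2}2+\frac{\varrho^4}4 .
\]
These data are smooth at the origin, and $b=a'/\varrho=1+4a=\cos^{-4}t$.

\begin{lem}\label{l:model}
The spectrum below $2$ of the Friedrichs realization of $P$ on this disc is contained in $\{1+4h(m+1):m\in\Z_+\}$.
\end{lem}

\begin{proof}
On functions $e^{im\vartheta}v(t)$, the operator $P$ acts in $L^2(\varrho\,dt)$ as
\[
P^{(m)}=h\bigl(-\varrho^{-1}\partial_t\varrho\,\partial_t+(m-a/h)^2\varrho^{-2}\bigr).
\]
For $m\ge0$ let
\[
v_m=(\sin t)^m(\cos t)^{2+1/(4h)}e^{-\varrho^2/(8h)} .
\]
Then $v_m'/v_m=(m-a/h)/\varrho-2\varrho$. Using $\varrho'=1+\varrho^2$, we find
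\[
P^{(m)}v_m=\bigl(b-4a+4h(\varrho'-\varrho^2+m)\bigr)v_m=\bigl(1+4h(m+1)\bigr)v_m .
\]
The function $e^{im\vartheta}v_m$ is smooth and decays rapidly as $t\to\pi/2$, so it is an eigenfunction.

Write $v_m^2\varrho=e^{-\Psi}$. The quadratic form of $P^{(m)}-1-4h(m+1)$ on $fv_m$ equals $h\int|f'|^2e^{-\Psi}dt$. We have
\[
\Psi'=-\frac{2m+1}\varrho+3\varrho+\frac1h\Bigl(\varrho+\frac{\varrho^3}2\Bigr),\qquad\text{so}\quad\Psi''\ge\frac1h .
\]
The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} states that $\int|f|^2e^{-\Psi}\le\int|f'|^2(\Psi'')^{-1}e^{-\Psi}$ if $\int fe^{-\Psi}=0$. Hence $P^{(m)}\ge2$ on the orthogonal complement of $v_m$. Finally, for $m<0$,
\[
P^{(m)}=P^{(|m|)}+4|m|a\varrho^{-2}\ge3. \qedhere
\]
\end{proof}

The product of the disc with the circle $\R/2\pi\Z$ is a three-dimensional model. The circle adds $hj^2$, $j\in\Z$, to the eigenvalues. In both models the spectrum below $2$ therefore lies in $1+h\Z_+$.

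\subsection{Proof of Theorem~\ref{t:sharp}(i)}
Let $b(t_0)=2$ and $t_0<t_1<\pi/2$. The radial coordinate $\sqrt{2a}$ identifies $\{t<t_1\}$ with a Euclidean disc $\Delta$, and $\bB$ with its area form. For $n=2$ we take $\bB=dx_1\wedge dx_2$ on $\R^2\supset\Delta$.

For $n=3$ we use cylindrical coordinates $(r,\varphi,x_3)$. Place $\Delta$ in the half-plane $\{(r,x_3):r>0\}$, with its closure in the interior of a compact disc $\Delta'$ in that half-plane. Put
\[
\bB=df_1\wedge d\varphi+f_2\,dr\wedge dx_3 .
\]
Here $f_1(r,x_3)$ vanishes on $\Delta$ and equals $r^2/2$ outside $\Delta'$, while $f_2(r,x_3)$ has compact support in the half-plane and equals $1$ on $\Delta'$. This form is closed and nowhere zero, and it equals $dx_1\wedge dx_2$ outside a compact set. We repeat it periodically from a large cube. On $\Delta\times S^1$ it is the field of the model. The flux through a horizontal disc bounded by a circle of this solid torus is $2\pi f_1=0$. So every primitive of $\bB$ is gauge equivalent there to the potential of the model.

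In both dimensions, take a periodic metric which equals the model metric near $\{t\le t_0\}$. Multiply it by a positive periodic function, at most $1$, which equals $1$ on $\{t\le t_0\}$ and is small outside that neighborhood. Since $\bB$ has no zeros, we can arrange that $b\ge2$ off the translates of $\{t<t_0\}$. Then $b_0=1$, and \eqref{e:well} holds with any $\epsilon_0\le1$.

Apply \eqref{e:loc} with $\epsilon_1=1/2$ and $\epsilon_2=3/4$. Each point of $\sigma(P)\cap[0,3/2]$ is exponentially close to an eigenvalue of $P_D$. Iterating \eqref{e:forb} with nested cut-offs shows that the normalized eigenfunction and its first derivatives are $O(h^\infty)$ in $L^2(D\cap\{b\ge13/8\})$. After a cut-off it is an $O(h^\infty)$ quasimode of the model. Thus $\sigma(P)\cap[0,3/2]$ lies within $O(h^\infty)$ of $1+h\Z_+$.

For general $n$ take the Riemannian product of $d=\lfloor n/2\rfloor$ such examples, one of them three-dimensional if $n$ is odd. The intensities add, and so do the spectra. Hence $b_0=d$, and the assertion holds with $\epsilon_0=1/3$. In the interval considered, the complement of the $O(h^\infty)$-neighborhood of $hb_0+h^2\Z$ has $O(1/h)$ components. Each meets at most one gap, and every gap longer than $h^N$ meets one of them. \qed

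\subsection{Proof of Theorem~\ref{t:sharp}(ii)}
The bound \eqref{e:Weyl} holds on any closed manifold, uniformly in the magnetic potential, with the same proof.

For $n=2$ take the Euclidean plane and a $\Z^2$-periodic field of mean zero which equals $dx_1\wedge dx_2$ near the boundary of the unit square. It has a periodic potential. By Floquet theory and \eqref{e:Weyl}, only $O(1/h)$ bands of $P$ meet $[0,b_0+\epsilon_0]$.

For $n=2d\ge4$ take $M=\R_t\times S^{2d-1}$ with the product metric, and let $\Gamma=\Z$ act by translations. Let $\theta$ be the standard contact form of the unit sphere, and put $\bA=f(t)\theta$ with $f=2+\cos2\pi t$. Then $b=|f'|+2(d-1)f$. So \eqref{e:well} holds for $\cF=[0,1]\times S^{2d-1}$ and small $\epsilon_0$, and $B$ is invertible where $f'\ne0$.

On the space $\mathcal Y_{r,s}$ of spherical harmonics of bidegree $(r,s)$, the operator $H^h$ acts as a scalar Hill operator
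\[
-h^2\partial_t^2+\bigl(h(r-s)-f(t)\bigr)^2+h^2c_{r,s},\qquad c_{r,s}\ge0 .
\]
It has spectrum below $h(b_0+\epsilon_0)$ only if $r\ge1/(2h)$. In that case
\[
\dim\mathcal Y_{r,s}\ge\binom{r+d-1}{d-1}\ge ch^{1-d}.
\]
The bottom of each Hill band is a periodic or antiperiodic eigenvalue. So each band contributes $\dim\mathcal Y_{r,s}$ eigenvalues to the operator on the closed manifold $M/2\Z$. That operator has $O(h^{-d})$ eigenvalues below $h(b_0+\epsilon_0)$. Hence only $O(1/h)$ bands meet this range. \qed

\begin{remark*}
The last argument also shows that exactness is essential in Theorem~\ref{t:main}. Take $\R\times S^2$ with the metric $dt^2+r(t)^2g_{S^2}$, where $r$ is periodic and non-constant. Consider the Bochner Laplacian on the $p$-th power of the monopole line bundle, with $h=1/p$. Its field has wells in the sense of \eqref{e:well}. All representations of $SU(2)$ that occur have dimension at least $p+1$. So there are only $O(h^{-1/2})$ bands at energies $O(h)$.

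The simplest case which our results leave open is $\R\times S^3$ with the metric $dt^2+r(t)^2g_{S^3}$ and $\bA=\theta$. There are $O(1/h)$ bands at energies $O(h)$, and Theorem~\ref{t:high}(i) gives $ch^{-1/2}$ gaps. The bound $c/h$ would require a positive proportion of all these bands to be pairwise disjoint for every small $h$.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{BL} H. J. Brascamp, E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} \textbf{22} (1976), 366--389.

\bibitem{Ch} L. Charles, On the spectrum of non degenerate magnetic Laplacian. arXiv:2109.05508.

\bibitem{HK1} B. Helffer, Yu. A. Kordyukov, Semiclassical asymptotics and gaps in the spectra of periodic Schr\"odinger operators with magnetic wells. \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 1681--1694; arXiv:math/0601366.

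\bibitem{HK2} B. Helffer, Yu. A. Kordyukov, The periodic magnetic Schr\"odinger operators: spectral gaps and tunneling effect. \emph{Proc. Steklov Inst. Math.} \textbf{261} (2008), 171--182; arXiv:math/0702776.

\bibitem{HK3} B. Helffer, Yu. A. Kordyukov, Spectral gaps for periodic Schr\"odinger operators with hypersurface magnetic wells. In: \emph{Mathematical results in quantum mechanics}, World Scientific, 2008; arXiv:0801.4460.

\bibitem{HK4} B. Helffer, Yu. A. Kordyukov, Semiclassical spectral asymptotics for a two-dimensional magnetic Schr\"odinger operator: the case of discrete wells. arXiv:1001.1400.

\bibitem{HKRV} B. Helffer, Yu. A. Kordyukov, N. Raymond, S. V\~u Ng\d{o}c, Magnetic wells in dimension three. \emph{Anal. PDE} \textbf{9} (2016), 1575--1608.

\bibitem{HM} B. Helffer, A. Mohamed, Semiclassical analysis for the ground state energy of a Schr\"odinger operator with magnetic wells. \emph{J. Funct. Anal.} \textbf{138} (1996), 40--81.

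\bibitem{Iv} V. Ivrii, Magnetic Schr\"odinger operator: geometry, classical and quantum dynamics and spectral asymptotics. \emph{Mosc. Math. J.} \textbf{7} (2007), 461--479.

\bibitem{Mo} L. Morin, A semiclassical Birkhoff normal form for constant-rank magnetic fields. arXiv:2005.09386.

\bibitem{Mou} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators. \emph{Comm. Math. Phys.} \textbf{78} (1981), 391--408.

\bibitem{No} T. G. Northrop, \emph{The adiabatic motion of charged particles.} Interscience, New York, 1963.

\bibitem{RV} N. Raymond, S. V\~u Ng\d{o}c, Geometry and spectrum in 2D magnetic wells. \emph{Ann. Inst. Fourier} \textbf{65} (2015), 137--169.

\end{thebibliography}
\end{document}
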